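\documentclass[12pt,abstract=true]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,url}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\1}{\mathbf{1}}
\newcommand{\leg}[2]{\genfrac{(}{)}{}{}{#1}{#2}}
\newcommand\F{\mathbb{F}}
\newcommand\Q{\mathbb{Q}}
\newcommand\lcm{\mathrm{lcm}}
\newcommand\ind{\mathrm{ind}}
\newcommand\B{\mathcal{B}}
\newcommand\D{\mathcal{D}}
\newcommand\E{\mathcal{E}}
\newcommand\Qq{\mathcal{Q}}
\renewcommand{\phi}{\varphi}

\begin{document}
\title{Sums of three primes with a given primitive root, without GRH}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent Let $a$ be an integer other than $-1$ or a square. We show that every large integer in certain explicit residue classes is a sum of three primes having $a$ as a primitive root. When $a=2$ or $a=10$, this covers all large odd multiples of $3$. When $a=27$, it removes the GRH hypothesis from a result of Frei, Koymans, and Sofos. We also show that every large odd integer is a sum of three primes with a common primitive root taken from any prescribed set of $r_0$ primes, where $r_0$ is an absolute constant. The proofs use two recent preprints: Liu's zero-free half-plane for Dedekind zeta functions and Hughes's theorem on multiplicative functions at shifted primes.
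\end{abstract}

\section{Introduction}
In 1937, Vinogradov proved that \emph{every sufficiently large odd integer is a sum of three primes.} Suppose we fix an integer $a$, neither $-1$ nor a square, and allow as summands only those primes for which $a$ is a primitive root. Artin's conjecture predicts that a positive proportion of the primes survive. One therefore expects Vinogradov's theorem to persist, up to congruence obstructions.

Hooley \cite{hooley} derived Artin's conjecture from the Riemann Hypothesis for Dedekind zeta functions (GRH). Under the same hypothesis, Frei, Koymans, and Sofos \cite{FKS} found an asymptotic formula for the number of representations by three primes with prescribed primitive roots. Their leading example is the following: \emph{On GRH, a large integer $N$ is a sum of three odd primes with primitive root $27$ if and only if $N\equiv 3\pmod{12}$.} Frei, K\"onig, and Tinkov\'a \cite{FKT} have treated more general linear systems, again conditionally.

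For a long time, the unconditional results were those of Gupta and Ram Murty \cite{GM} and Heath-Brown \cite{HB}, in which the base must be chosen from a finite list. A recent OpenAI preprint \cite{OAIartin} shows that each individual $a$ is a primitive root for $\gg_a x/(\log x)^2$ primes up to $x$. A lower bound of this kind does not decide additive questions, since the primes it counts could all satisfy $\|\alpha p\|<\frac1{10}$ for some irrational $\alpha$. We prove the following three primes theorem.

Let $\Delta$ be the discriminant of $\Q(\sqrt a)$, and put $v=\lcm[6,|\Delta|]$. Call a positive integer $b$ \emph{favorable} if $\gcd(b,v)=1$, $\leg{\Delta}{b}=-1$, and no odd prime factor of $v$ divides $b-1$.

\begin{thm}\label{thm:main} Let $a$ be an integer other than $-1$ or a square. Suppose that $N$ is sufficiently large in terms of $a$, and that
\[\tag{*} N\equiv b_1+b_2+b_3\pmod v\quad\text{for some favorable $b_1,b_2,b_3$.}\]
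Then $N$ has $\gg_a N^2/(\log N)^3$ representations as a sum of three primes each having $a$ as a primitive root. If the squarefree part of $a$ does not divide $105$, then {\normalfont(*)} holds for every odd multiple of $3$.
\end{thm}

For $a=27$ we have $v=12$, and $5$ is favorable. Every odd prime with primitive root $27$ is $5$ modulo $12$, so we recover the result italicized above without GRH. For $a=10$, we find that every large odd multiple of $3$ is a sum of three primes $p$ for which the decimal expansion of $1/p$ has period $p-1$. Since $2$ is a primitive root modulo $3$, $5$, and $13$, the case $a=2$ shows that \emph{every large even integer is a sum of four primes with primitive root $2$.}

Condition (*) forces $3\mid N$. When $a$ is a cube this is a genuine obstruction, as all primes $p>3$ with primitive root $a$ are then $2$ modulo $3$. For a base such as $2$, however, one expects all large odd $N$ to be represented, and Theorem \ref{thm:main} falls short of this. The restriction disappears if we allow a choice of base.

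\begin{thm}\label{thm:many} There is an absolute constant $r_0$ with the following property. If $\Qq$ is a set of $r_0$ primes, then every sufficiently large odd $N$ is a sum of three primes having a common primitive root in $\Qq$.
\end{thm}

Both theorems depend on work of Liu \cite{liu}, and Theorem \ref{thm:main} also depends on work of Hughes \cite{hughes}. These are preprints at present; what we take from them is stated in Propositions \ref{prop:liu} and \ref{prop:hughes}. Proofs of GRH itself have been announced very recently (see, e.g., \cite{ERH}). If confirmed, they would make the asymptotic formula of \cite{FKS} unconditional. We have not verified them and do not use them.

Here is the plan for Theorem \ref{thm:main}. If $a$ is not a primitive root modulo a prime $p\le x$, then it is an $\ell$th power residue for some prime $\ell\mid p-1$. We can control this event unless $x^{1/8}<\ell\le x^{1/2}$. Following the strategy of \cite{GM,HB,OAIartin}, we therefore keep only those $p$ for which $p-1$ has no prime factor in the troublesome range. Slightly more than a quarter of the primes remain, and we have no estimate for their exponential sum. However, a short sieve on $p-1$ majorizes them by a weight whose exponential sum we can estimate, and whose total mass is about three quarters of that of the primes. The ratio of the two constants just exceeds $\frac13$, which is the threshold in a transference principle of Matom\"aki, Maynard, and Shao \cite{MMS}.

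\subsection*{Notation} Throughout, $\ell$ and $p$ denote primes, $x$ tends to infinity, and $L=\log x$. For $p\nmid a$, we let $\ind_p(a)$ be the index in $\F_p^\times$ of the subgroup generated by $a$. We write $\|t\|$ for the distance from $t$ to the nearest integer, $e(t)=\exp(2\pi i t)$, $\hat f(t)=\sum_n f(n)e(tn)$, and $[M]=\{1,\dots,M\}$. Dickman's function is denoted by $\rho$. Given an integer $w\ge3$, we put
\[ W=4\prod_{\ell\le w}\ell. \]
The number $w$ and the bases are fixed as $x\to\infty$, and $o(1)$ terms may depend on them.

\section{Preliminaries for the proof of Theorem \ref{thm:main}}

\subsection{Prime factors of the index}
Large values of the index are handled by a lemma of Ram Murty and Srinivasan \cite{MS}, which has its origin in \cite{GM}. A proof can also be found in \cite[Lemma 2.1]{BP}.

\begin{lem}\label{lem:MS} Fix multiplicatively independent integers $q_1,\dots,q_r$. For $Y\ge1$, there are $O(Y^{1+1/r})$ primes $p$ modulo which the $q_i$ generate a subgroup of $\F_p^\times$ of order at most $Y$.
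\end{lem}

For small prime factors of the index we use the main theorem of \cite{liu}, which gives a slightly larger half-plane than the one stated here. It builds on the corresponding result for Dirichlet $L$-functions \cite{OAIqrh} and on work of Cureton and Thorner.

\begin{prop}\label{prop:liu} For every number field $K$, the function $\zeta_K(s)$ has no zeros with $\Re(s)>7/8$.
\end{prop}

The next lemma is what Hooley's argument gives when GRH is replaced by Proposition \ref{prop:liu}.

\begin{lem}\label{lem:bad} Let $2\le|a|\le w$, and let $b$ be coprime to $W$. Let $\B(a,b)$ be the set of primes $p\le x$, $p\equiv b\pmod W$, for which $\ind_p(a)$ has a prime factor $\ell>w$ lying outside $(x^{1/8},x^{1/2}]$. Then
\[ \sum_{p\in\B(a,b)}\log p\le\left(\frac1w+o(1)\right)\frac{x}{\phi(W)}. \]
\end{lem}
\begin{proof} Let $\ell>w$. If $\ell\mid\ind_p(a)$, then $p$ splits completely in $K_\ell=\Q(\zeta_\ell,a^{1/\ell})$. As $a$ is not an $\ell$th power, each $\ell$th root of $a$ generates a nonnormal field of degree $\ell$, and so lies in no abelian field. Hence
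\[ n_\ell:=[K_\ell:\Q]=\ell(\ell-1),\qquad [K_\ell(\zeta_W):\Q]=\ell(\ell-1)\phi(W). \]
Fix $Y>w$. Since $\sum_{\ell>w}\frac1{\ell(\ell-1)}\le\frac1w$, the Chebotarev density theorem shows that the $\ell\in(w,Y]$ contribute at most $(1/w+o(1))x/\phi(W)$.

Now let $Y<\ell\le x^{1/8}L^{-3}$, and write $K=K_\ell$. Only primes dividing $a\ell$ ramify in $K$, so its discriminant satisfies $\log|\Delta_K|\ll_a n_\ell L$ by \cite[Proposition 6]{serre}. Every point $s$ on the line $\Re(s)=\frac78+\frac1L$ is at distance at least $1/L$ from the zeros of $\zeta_K$. Thus the partial fraction expansion and zero count in \cite[Proposition 5.7]{IK} give
\[ \frac{\zeta_K'}{\zeta_K}(s)\ll L\big(\log|\Delta_K|+n_\ell\log(|s|+3)\big) \]
on this line, with an absolute implied constant. Shifting the contour there in
\[ \sum_{\mathfrak a}\Lambda_K(\mathfrak a)\exp(-\mathrm{N}\mathfrak a/x)=-\frac1{2\pi i}\int_{(2)}\frac{\zeta_K'}{\zeta_K}(s)\Gamma(s)x^s\,ds, \]
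we see that the left side is $x+O_a(n_\ell x^{7/8}L^2)$. Each $p\le x$ that splits completely contributes $\gg n_\ell\log p$ to it. So the sum of $\log p$ over these $p$ is $\ll_a x/\ell^2+x^{7/8}L^2$. Summing on $\ell$ gives $O_a(x/Y+x/L)$.

For $\ell$ in $(x^{1/8}L^{-3},x^{1/8}]$ or $(x^{1/2},x^{1/2}L]$, we use only that $p\equiv1\pmod\ell$. By Brun--Titchmarsh and Mertens, these $\ell$ contribute $\ll x\sum1/\ell\ll x(\log L)/L$. Finally, if $\ell>x^{1/2}L$, then the order of $a$ modulo $p$ is at most $x^{1/2}/L$. Lemma \ref{lem:MS} with $r=1$ allows only $O_a(x/L^2)$ such $p$. Since $Y$ may be taken arbitrarily large, the lemma follows.
\end{proof}

\subsection{Shifted primes with no prime factor in the middle range}
Let $g$ be the indicator function of the positive integers having no prime factor in $(x^{1/8},x^{1/2}]$. To average $g(p-1)$ we use the following special case of \cite[Theorem 3]{hughes}. Its proof adapts a method of L\"u, Wang, and Wu that goes back to \cite{OAIpd}. Put
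\[ \Lambda_z(n)=\prod_{\ell\le z}\frac{\ell}{\ell-1}\1_{\ell\nmid n}. \]

\begin{prop}\label{prop:hughes} There is an absolute constant $B_0$ such that, uniformly for all multiplicative $f$ with $|f|\le1$ and all $z$ with $L^{B_0}<z<\exp(L^{1/2})$,
\[ \sum_{p\le x}f(p-1)\log p=\sum_{1<n\le x}\Lambda_z(n)f(n-1)+O(xL^{-1/4}). \]
\end{prop}

\begin{lem}\label{lem:density} There is an absolute constant $\gamma>0.254$ such that, for each fixed reduced residue class $c\bmod k$, and uniformly for $0\le t\le1$,
\[ \sum_{\substack{p\le tx\\ p\equiv c\ (k)}}g(p-1)\log p=\frac{\gamma tx}{\phi(k)}+o(x). \]
\end{lem}
\begin{proof} Since the left side is nondecreasing in $t$, it suffices to treat a fixed $t\in(0,1]$.

We first express the congruence in terms of multiplicative functions. Let $h=\gcd(c-1,k)$. The indicator of $m\equiv c-1\pmod k$ is a linear combination of the functions $F(m)=\1_{h\mid m}\psi(m/h)$, with $\psi$ a character modulo $k/h$. Each of these has the form $\prod_\ell F_\ell(v_\ell(m))$, where $v_\ell$ is the $\ell$-adic valuation and $|F_\ell|\le1$. Here $F_\ell(0)=1$ if $\ell\nmid h$, and $F_\ell(0)=0$ otherwise. For $\ell\mid h$, write $F_\ell=(F_\ell+\1_{\{0\}})-\1_{\{0\}}$. This exhibits $F$ as a signed sum of $O_k(1)$ multiplicative functions bounded by $1$.

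Multiply each of them by $g$, and apply Proposition \ref{prop:hughes} at height $tx$ with $z=\exp(L^{1/3})$. Up to $o(x)$, our sum becomes
\begin{equation}\label{eq:model}
\sum_{\substack{1<n\le tx\\ n\equiv c\ (k)}}\Lambda_z(n)g(n-1)=\sideset{}{^*}\sum_{d}\mu(d)\sum_{\substack{1<n\le tx\\ n\equiv c\ (k),\ n\equiv1\ (d)}}\Lambda_z(n).
\end{equation}
The star restricts $d$ to squarefree products of primes from $(x^{1/8},x^{1/2}]$. Note that $\sum^*1/d\ll1$.

Fix $0<\delta<\frac12$. Uniformly for $d\le x^{1-\delta}$, the fundamental lemma of the sieve evaluates the inner sum as $(1+o(1))tx/(\phi(k)d)$. If $d>x^{1-\delta}$, then $n=dj+1$ with $j<x^\delta$. Given $j$, an upper bound sieve shows that there are $\ll x/(\phi(j)L\log z)$ values of $d\le x/j$ for which $d$ has no prime factor up to $x^{1/8}$ and $dj+1$ has none up to $z$. As $\Lambda_z\ll\log z$, these terms contribute $O(\delta x)$ for large $x$. So \eqref{eq:model} equals
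\[ \frac{tx}{\phi(k)}\sideset{}{^*}\sum_{d\le x^{1-\delta}}\frac{\mu(d)}d+O(\delta x)+o(x). \]
The same expansion, without $\Lambda_z$ or the congruence, gives this expression for $\frac1{\phi(k)}\sum_{m\le tx}g(m)$ as well. Letting $\delta\to0$, we are reduced to showing that $\sum_{m\le tx}g(m)\sim\gamma tx$.

An integer $m\le tx$ has $g(m)=1$ exactly when it is $x^{1/8}$-smooth, or is the product of an $x^{1/8}$-smooth number and one prime exceeding $x^{1/2}$. Dickman's theorem and Mertens' estimate therefore give the required asymptotic, with
\[ \gamma=\rho(8)+\int_{1/2}^1\rho(8-8s)\,\frac{ds}s=\rho(8)+\int_0^4\frac{\rho(u)}{8-u}\,du. \]
We have $\rho(u)=1$ on $[0,1]$. On $[1,2]$ we have $\rho(u)=1-\log u$ and $\frac1{8-u}\ge\frac17+\frac{u-1}{49}$. On $[2,4]$ we use the identity $\int_{j-1}^j\rho=j\rho(j)$, together with $\rho(3)>0.0486$ and $\rho(4)>0.0049$. Thus
\[ \gamma>\log\frac87+\frac{2-2\log2}7+\frac1{196}+\frac{3\rho(3)}6+\frac{4\rho(4)}5>0.254.\qedhere \]
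\end{proof}

\subsection{An exponential sum estimate}
Estimates of the following type are familiar; see Tolev \cite{tolev} and, for a longer range of moduli, Matom\"aki \cite{matomaki}. We prove the version that we need.

\begin{lem}\label{lem:minor} Let $|c_d|\le1$, with $c_d=0$ unless $d=1$ or $x^{1/8}<d\le x^{0.332}$. Suppose that $\|q\alpha\|>L^{200}/x$ for all positive integers $q\le L^{200}$. Then
\[ \sum_dc_d\sum_{\substack{m\le x\\ m\equiv1\ (d)}}\Lambda(m)e(\alpha m)\ll x/L. \]
\end{lem}
\begin{proof} By Dirichlet's theorem, $\alpha$ is within $q^{-2}$ of a reduced fraction with denominator $q\in(L^{200},xL^{-200}]$. Vinogradov's estimate now disposes of $d=1$. For the other $d$ we use the standard bound
\[ \sum_{n\le X}\min(Y,\|\alpha n\|^{-1})\ll(X/q+1)(Y+q)\log q. \]
Since $\sum_{n\le X}\tau_3(n)^2\ll X(\log X)^8$, Cauchy's inequality gives
\begin{equation}\label{eq:min}
\sum_{n\le X}\tau_3(n)\min(Y,\|\alpha n\|^{-1})\ll XYL^{-45}
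\end{equation}
whenever $X,Y\ge L^{200}$ and $xL^{-100}\le XY\ll x$.

Write $d\sim D$ for $D<d\le2D$. We split the sum on $d$ into $O(L)$ such ranges, with $x^{1/8}\le D\le x^{0.332}$, and apply Vaughan's identity \cite[Proposition 13.4]{IK} with both parameters equal to $x^{1/3}$. The terms $m\le x^{1/3}$ are negligible. The Type I sums are
\[ \ll L\sum_{d\sim D}\sum_{k\le x^{1/3}}\min\left(\frac x{dk},\|\alpha dk\|^{-1}\right)\ll xL^{-43}, \]
by \eqref{eq:min} applied to dyadic ranges of $dk$. There remain, for each $D$, $O(L)$ sums
\[ T=\sum_{d\sim D}c_d\sum_{k\sim U}u_k\sum_{\substack{n\le x/k\\ kn\equiv1\ (d)}}u'_n\,e(\alpha kn), \]
where $x^{1/3}\le U\le x^{2/3}$, $|u_k|\le\tau(k)L$, and $|u_n'|\le L$.

Put $J=x/(UD)$ and $Y=U/D$. Then $J,Y\ge x^{0.001}$ and $D^2JY=x$. Apply Cauchy's inequality to the sum over $d$ and $k$, and expand the square. The resulting pairs $n,n'\le x/U$ satisfy $n-n'=dj$ with $|j|\le J$. For each pair, $k$ runs over a progression with difference $d$ and $O(Y)$ terms. Separating $j=0$, we obtain
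\[ |T|^2\ll x^2L^7\left(\frac1J+E\right),\quad\text{where}\quad E=\frac1{DJY}\sum_{d\sim D}\sum_{1\le j\le J}\min(Y,\|\alpha d^2j\|^{-1}). \]

Let $H=\lfloor YL^{-50}\rfloor$. The pairs $d,j$ with $\|\alpha d^2j\|>1/(2H)$ contribute $O(L^{-50})$ to $E$. Counting the other pairs with the Fej\'er kernel shows that $E\ll L^{-50}+E'$, where
\[ E'=\frac1{DJH}\sum_{h\le H}\sum_{j\le J}\bigg|\sum_{d\sim D}e(\alpha hjd^2)\bigg|. \]
By Cauchy's inequality and Weyl differencing,
\[ E'^2\ll\frac1D+\frac1{D^2JH}\sum_{h\le H}\sum_{j\le J}\sum_{s\le D}\min(D,\|2\alpha hjs\|^{-1}). \]
Since $D^2JH\asymp xL^{-50}$, we may apply \eqref{eq:min} with $n=2hjs\le2HJD$. This gives $E'^2\ll L^{-45}$. Hence $T\ll xL^{-7}$, and summing over the $O(L^2)$ choices of $D$ and $U$ finishes the proof.
\end{proof}

\subsection{Local solutions}

\begin{lem}\label{lem:local} Let $\epsilon_1,\epsilon_2,\epsilon_3\in\{\pm1\}$.
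\begin{enumerate}
\item[\normalfont(1)] If $\ell\ge5$, every class modulo $\ell$ is a sum $b_1+b_2+b_3$ with each $b_i\not\equiv0,1\pmod\ell$. If $\ell\ge11$, we may also require that $\leg{b_i}{\ell}=\epsilon_i$.
\item[\normalfont(2)] If $\psi$ is a primitive character modulo $8$, every odd class modulo $8$ is a sum $b_1+b_2+b_3$ with $\psi(b_i)=\epsilon_i$.
\end{enumerate}
\end{lem}
\begin{proof} By the Cauchy--Davenport theorem, three nonempty subsets of $\F_\ell$ have sumset $\F_\ell$ if their sizes total at least $\ell+2$. In the first assertion of (1), each set has size $\ell-2$. In the second, the size is $(\ell-3)/2$ if $\epsilon_i=1$, and $(\ell-1)/2$ otherwise. This proves (1) except when $\ell=11$ and every $\epsilon_i=1$. In that case the set is $\{3,4,5,9\}$, and its threefold sums include $9,10,\dots,19$. For (2), observe that the solutions to $\psi(b)=\epsilon_i$ form a set of the shape $\{u,u+2\}$ modulo $8$.
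\end{proof}

\section{Proof of Theorem \ref{thm:main}}
We use the transference principle of Matom\"aki, Maynard, and Shao \cite[Proposition 3.1]{MMS}, with exponent $5/2$.

\begin{prop}\label{prop:MMS} For every $\epsilon\in(0,1)$ and $C\ge1$, there are $\eta,c_0\in(0,1)$ for which the following holds. Let $f_1,f_2,f_3$ be nonnegative functions on $[M]$, each satisfying these conditions:
\begin{enumerate}
\item[\normalfont(1)] The mean of $f_i$ over every arithmetic progression $P\subseteq[M]$ with $|P|\ge\eta M$ is at least $\frac13+\epsilon$.
\item[\normalfont(2)] There is a function $\nu_i\ge f_i$ on $[M]$ with $\|\hat\nu_i-\hat\1_{[M]}\|_\infty\le\eta M$.
\item[\normalfont(3)] $\|\hat f_i\|_{5/2}\le CM^{3/5}$.
\end{enumerate}
Then $\sum_{n_1+n_2+n_3=M}f_1(n_1)f_2(n_2)f_3(n_3)\ge c_0M^2$.
\end{prop}

For $1\le b<W$ coprime to $W$, define a function on $[M]$ by
\[ \lambda_b(n)=\begin{cases}\frac{\phi(W)}W\log(Wn+b)&\text{if $Wn+b$ is prime},\\ 0&\text{otherwise}.\end{cases} \]
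Green's restriction theorem \cite[Theorem 2.1]{green} provides an absolute constant $C$ such that (3) holds whenever $0\le f_i\le2\lambda_b$ and $W\le\log M$. From now on, $\eta$ and $c_0$ are the absolute constants corresponding to this $C$ and to $\epsilon=0.001$.

We next construct the majorant. Let $j(m)$ be the number of primes in $(x^{1/8},x^{0.166}]$ that divide $m$, and let $\D$ be the set of products of at most two distinct primes from this interval. Our weight is Brun's:
\[ \beta(m)=\sum_{\substack{d\mid m\\ d\in\D}}\mu(d)=1-j(m)+\binom{j(m)}2=\frac{(j(m)-1)(j(m)-2)}2. \]
This is nonnegative, and it equals $1$ when $j(m)=0$. Since $j(m)\le7$ for $m\le x$, we have $g(m)\le\beta(m)\le15$ in that range. By Mertens' theorem,
\begin{equation}\label{eq:kappa} \sum_{d\in\D}\frac{\mu(d)}{\phi(d)}\to\kappa:=1-\log1.328+\tfrac12(\log1.328)^2=0.7565\ldots. \end{equation}
The inequality on which the proof turns is
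\begin{equation}\label{eq:ratio} \gamma/\kappa>0.254/0.757>0.3355. \end{equation}

\begin{lem}\label{lem:fourier} Suppose that $M=x/W+O(1)$ and $WM+b\le x$. Let $\nu(n)$ be either $\kappa^{-1}\beta(Wn+b-1)\lambda_b(n)$ or $\lambda_b(n)$. Then
\[ \|\hat\nu-\hat\1_{[M]}\|_\infty\le(1/w+o(1))M. \]
\end{lem}
\begin{proof} We treat the first choice of $\nu$; for the second, replace $\D$ by $\{1\}$ and $\kappa$ by $1$. Write the frequency as $W\alpha$. Since $\beta$ is bounded, proper prime powers are negligible, and
\[ \hat\nu(W\alpha)=\frac{\phi(W)}{\kappa W}e(-b\alpha)S(\alpha)+o(M),\qquad S(\alpha)=\sum_{d\in\D}\mu(d)\sum_{\substack{m\le x\\ m\equiv b\ (W),\ m\equiv1\ (d)}}\Lambda(m)e(\alpha m). \]

Suppose first that $\|q\alpha\|>L^{201}/x$ for all positive integers $q\le L^{201}$. Once $L\ge W$, each number $\alpha+j/W$ with $j$ an integer satisfies the hypothesis of Lemma \ref{lem:minor}. Detecting $m\equiv b\pmod W$ with additive characters gives $S(\alpha)\ll x/L$. Also, $|\hat\1_{[M]}(W\alpha)|\le\|W\alpha\|^{-1}=o(M)$. This settles the first case.

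Otherwise $\alpha=c/q+\xi$, where $\gcd(c,q)=1$, $q\le L^{201}$, and $|\xi|\le L^{201}/x$. Put $q'=\lcm[q,W]$, which is coprime to every $d\in\D$. Split $m$ into residue classes modulo $q'$. The moduli $dq'$ are below $x^{1/3}$, so the Bombieri--Vinogradov theorem, partial summation, and \eqref{eq:kappa} give
\[ S(\alpha)=\frac{\kappa G}{\phi(q')}\int_0^xe(\xi t)\,dt+o(x),\qquad G=\sum_{\substack{u\bmod q',\ \gcd(u,q')=1\\ u\equiv b\ (W)}}e(cu/q). \]

If $q\mid W$, then $q'=W$ and $G=e(cb/q)$. In this case both $\hat\nu(W\alpha)$ and $\hat\1_{[M]}(W\alpha)$ equal $\int_0^Me(W\xi t)\,dt+o(M)$.

If $q\nmid W$, then $\|W\alpha\|\ge1/(2q)$, and so $\hat\1_{[M]}(W\alpha)=o(M)$. Write $q=q_1q_2$, where $q_2$ is the largest divisor of $q$ coprime to $W$. By the Chinese remainder theorem, $G$ is a product of two sums. The sum modulo $\lcm[q_1,W]$ vanishes unless $q_1\mid W$, in which case it has a single term. The sum modulo $q_2$ is a Ramanujan sum, equal to $\mu(q_2)$. So $G=0$ unless $q_1\mid W$, and then $q_2>1$ and $\phi(q_2)\ge w$. In either event $|G|/\phi(q')\le1/(w\phi(W))$, whence $|\hat\nu(W\alpha)|\le(1/w+o(1))M$.
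\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}] Fix an integer $w\ge\max\{|a|,2000/\eta\}$, so that $v\mid W$. Let $N$ satisfy (*). We can choose favorable $b_1,b_2,b_3\in[1,W)$, coprime to $W$, with
\begin{equation}\label{eq:classes} b_1+b_2+b_3\equiv N\pmod W,\qquad b_i\not\equiv1\pmod\ell\quad\text{for all odd $\ell\le w$}. \end{equation}
Indeed, we lift the classes in (*) to the modulus $\lcm[8,v]$ in any way that keeps their sum congruent to $N$, and we use Lemma \ref{lem:local}(1) at the primes $\ell\le w$ not dividing $v$.

Put $x=N$ and $M=(N-b_1-b_2-b_3)/W$. For $n\in[M]$, define
\[ f_i(n)=\kappa^{-1}g(Wn+b_i-1)\lambda_{b_i}(n) \]
if $Wn+b_i\notin\B(a,b_i)$, and $f_i(n)=0$ otherwise.

Suppose that $f_i(n)>0$, and let $p=Wn+b_i$. Since $b_i$ is favorable, $\leg ap=-1$, and so $\ind_p(a)$ is odd. By \eqref{eq:classes} and the definition of $g$, no odd prime $\ell\le w$ and no prime in $(x^{1/8},x^{1/2}]$ divides $p-1$. None of the remaining primes divides $\ind_p(a)$, because $p\notin\B(a,b_i)$. So $a$ is a primitive root modulo $p$.

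We now check the conditions of Proposition \ref{prop:MMS} for large $N$. Since $f_i\le2\lambda_{b_i}$, condition (3) holds. Since $g\le\beta$, condition (2) follows from Lemma \ref{lem:fourier}.

For (1), let $P\subseteq[M]$ be a progression with at least $\eta M$ terms. Its common difference $s$ is at most $2/\eta\le w$, so that $\phi(Ws)=s\phi(W)$. As $n$ runs over $P$, the number $Wn+b_i$ runs over a reduced class modulo $Ws$, in an interval of length $Ws|P|+O(Ws)$. There are only $O_w(1)$ such classes. Lemma \ref{lem:density} therefore gives, uniformly in $P$,
\[ \sum_{n\in P}g(Wn+b_i-1)\lambda_{b_i}(n)=\gamma|P|+o(M). \]
By Lemma \ref{lem:bad}, the $n$ with $Wn+b_i\in\B(a,b_i)$ contribute at most $(1/w+o(1))M$ to this sum. In view of \eqref{eq:ratio}, the mean of $f_i$ over $P$ is at least
\[ \frac\gamma\kappa-\frac1{\kappa w\eta}-o(1)\ge0.3355-0.0007-o(1)>\frac13+0.001. \]

So Proposition \ref{prop:MMS} applies. Each $f_i$ is bounded by $2\log N$. Hence there are $\gg M^2/(\log N)^3$ solutions to $n_1+n_2+n_3=M$ with every $f_i(n_i)>0$. The corresponding primes $Wn_i+b_i$ sum to $N$ and have $a$ as a primitive root.

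It remains to prove the last assertion. Let $N$ be an odd multiple of $3$, and suppose the squarefree part of $a$ does not divide $105$. Then $\Delta$ is divisible by some $m$ which is either $8$ or a prime $\ge11$. Modulo $v/m$, we choose reduced classes $b_i$ with sum $N$, none of which is $1$ modulo an odd prime factor of $v/m$. For this we take $b_i\equiv2\pmod3$ and use Lemma \ref{lem:local}(1) at the primes $\ell\ge5$. The character $\leg\Delta\cdot$ is the product of a primitive quadratic character modulo $m$ and a character modulo $v/m$. So Lemma \ref{lem:local} lets us choose the $b_i$ modulo $m$, with sum $N$, in such a way that each $b_i$ is favorable.
\end{proof}

\begin{remark} When $3\nmid N$, we would need summands $p\equiv1\pmod3$ for which $a$ is not a cube modulo $p$. We do not know how to impose this condition in Lemma \ref{lem:density}, and the margin in \eqref{eq:ratio} is too small for us simply to discard the primes that violate it.
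\end{remark}

\section{Proof of Theorem \ref{thm:many}}
Here no restriction is placed on the large prime factors of $p-1$. Instead, we show that for almost every $p$, these factors can spoil only a bounded number of bases. The pigeonhole argument is the one used by Baker and Pollack \cite[\S3]{BP}, following \cite{GM}.

For $q\in\Qq$, let $\E_q$ be the set of primes $p\le x$, $p\ne q$, for which $\ind_p(q)$ has a prime factor exceeding $x^{1/8}$.

\begin{lem}\label{lem:overlap} All but $O_{\Qq}(x^{63/64})$ primes belong to at most $49$ of the sets $\E_q$.
\end{lem}
\begin{proof} If $p\le x$, then $p-1$ has at most $7$ prime factors exceeding $x^{1/8}$. So if $p$ belongs to $50$ of the sets, one such prime $\ell$ divides $\ind_p(q)$ for eight values of $q$. These eight primes generate a subgroup of $\F_p^\times$ of order at most $(p-1)/\ell\le x^{7/8}$. Now apply Lemma \ref{lem:MS} with $r=8$ to each eight-element subset of $\Qq$.
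\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:many}] Let $r=\lceil2000/\eta\rceil$ and $r_0=r+4$. After discarding four elements, we may suppose that $\Qq$ consists of $r$ primes, each at least $11$. Fix an integer $w\ge\max\{r,\max\Qq\}$.

Let $N$ be large and odd. Then $N$ is a sum of three reduced classes modulo $24$. By Lemma \ref{lem:local}(1) and quadratic reciprocity, we can extend these to reduced classes $b_1,b_2,b_3\in[1,W)$, with sum $N$ modulo $W$, such that every prime $p\equiv b_i\pmod W$ satisfies
\[ p\not\equiv1\pmod\ell\quad\text{for $5\le\ell\le w$},\qquad\leg qp=-1\quad\text{for all $q\in\Qq$}. \]
As before, put $x=N$ and $M=(N-b_1-b_2-b_3)/W$. By Lemma \ref{lem:overlap} and the prime number theorem for progressions,
\[ \sum_{q\in\Qq}\sum_{i=1}^3\sum_{\substack{n\le M\\ Wn+b_i\in\E_q}}\lambda_{b_i}(n)\le(147+o(1))M. \]
Choose a $q\in\Qq$ that contributes at most $148M/r$ to the left side. Let $f_i(n)=\lambda_{b_i}(n)$ if $Wn+b_i$ is a prime with primitive root $q$, and let $f_i(n)=0$ otherwise.

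Conditions (2) and (3) of Proposition \ref{prop:MMS} hold, by Lemma \ref{lem:fourier} with $\nu_i=\lambda_{b_i}$ and by our choice of $C$. To check (1), let $P\subseteq[M]$ be a progression with at least $\eta M$ terms and common difference $s\le2/\eta$. We have $[\Q(\zeta_{Ws},q^{1/3}):\Q(\zeta_{Ws})]=3$. By the Chebotarev density theorem, the primes with $3\nmid\ind_p(q)$ therefore have relative density $1$ or $\frac23$ in each reduced class modulo $Ws$.

If $p\le x$ is such a prime, with $p\equiv b_i\pmod W$, then $q$ is a primitive root modulo $p$ unless $p\in\B(q,b_i)\cup\E_q$. So by Lemma \ref{lem:bad} and the choice of $q$, the mean of $f_i$ over $P$ is at least
\[ \frac23-\frac1\eta\left(\frac1w+\frac{148}r\right)-o(1)\ge\frac23-\frac{149}{2000}-o(1)>\frac13+0.001. \]
The $o(1)$ term is uniform, since there are only finitely many possibilities for $q$, $s$, and the class modulo $Ws$. Proposition \ref{prop:MMS} now supplies $n_1+n_2+n_3=M$ with each $f_i(n_i)>0$. The primes $Wn_i+b_i$ sum to $N$, and each has $q$ as a primitive root.
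\end{proof}

\begin{thebibliography}{99}
\bibitem{BP} R.~C. Baker and P.~Pollack, \emph{Bounded gaps between primes with a given primitive root, II}, Forum Math. \textbf{28} (2016), 675--687.

\bibitem{FKT} C.~Frei, J.~K\"onig, and M.~Tinkov\'a, \emph{Linear constellations in primes with arithmetic restrictions}, arXiv:2408.17441.

\bibitem{FKS} C.~Frei, P.~Koymans, and E.~Sofos, \emph{Vinogradov's three primes theorem with primes having given primitive roots}, Math. Proc. Cambridge Philos. Soc. \textbf{170} (2021), 75--110.

\bibitem{green} B.~Green, \emph{Roth's theorem in the primes}, Ann. of Math. (2) \textbf{161} (2005), 1609--1636.

\bibitem{GM} R.~Gupta and M.~Ram Murty, \emph{A remark on Artin's conjecture}, Invent. Math. \textbf{78} (1984), 127--130.

\bibitem{HB} D.~R. Heath-Brown, \emph{Artin's conjecture for primitive roots}, Quart. J. Math. Oxford (2) \textbf{37} (1986), 27--38.

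\bibitem{hooley} C.~Hooley, \emph{On Artin's conjecture}, J. Reine Angew. Math. \textbf{225} (1967), 209--220.

\bibitem{hughes} S.~D. Hughes, \emph{Two-point Chowla and multiplicative functions at shifted primes}, arXiv:2612.15815.

\bibitem{IK} H.~Iwaniec and E.~Kowalski, \emph{Analytic number theory}, Amer. Math. Soc. Colloq. Publ., vol.~53, 2004.

\bibitem{liu} B.~Liu, \emph{Zero-free half-planes for Hecke $L$-functions over number fields and Quasi-Riemann Hypothesis}, arXiv:2610.26835.

\bibitem{matomaki} K.~Matom\"aki, \emph{A Bombieri--Vinogradov type exponential sum result with applications}, J. Number Theory \textbf{129} (2009), 2214--2225.

\bibitem{MMS} K.~Matom\"aki, J.~Maynard, and X.~Shao, \emph{Vinogradov's theorem with almost equal summands}, Proc. Lond. Math. Soc. (3) \textbf{115} (2017), 323--347.

\bibitem{MS} M.~Ram Murty and S.~Srinivasan, \emph{Some remarks on Artin's conjecture}, Canad. Math. Bull. \textbf{30} (1987), 80--85.

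\bibitem{OAIpd} OpenAI, \emph{The Poisson--Dirichlet law for prime predecessors}, preprint, 2026, \url{github.com/openai/math}.

\bibitem{OAIqrh} OpenAI, \emph{The Quasi-Riemann Hypothesis: a zero-free half-plane $\Re s>7/8$}, preprint, 2026, \url{github.com/openai/math}.

\bibitem{OAIartin} OpenAI, \emph{Primitive roots for every admissible integer base}, preprint, 2026, \url{github.com/openai/math}.

\bibitem{serre} J.-P. Serre, \emph{Quelques applications du th\'eor\`eme de densit\'e de Chebotarev}, Publ. Math. IH\'ES \textbf{54} (1981), 123--201.

\bibitem{tolev} D.~I. Tolev, \emph{Arithmetic progressions of prime-almost-prime twins}, Acta Arith. \textbf{88} (1999), 67--98.

\bibitem{ERH} \emph{An alternative proof of the extended Riemann hypothesis for Dedekind zeta functions}, arXiv:2612.21460.
\end{thebibliography}

\end{document}
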